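\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[Bounds for multilinear sublevel sets]
{Bounds for multilinear sublevel sets\\ without Szemer\'edi's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix surjective linear maps $\ell_j:\R^d\to\R^{d_j}$ for $1\le j\le n$,
a polynomial $P$ on $\R^d$, and a bounded measurable set $B\subset\R^d$.
Given $\eps>0$ and measurable functions $f_j$, finite almost everywhere,
form the multilinear sublevel set
\begin{equation}\label{eq:E}
E_\eps=\Big\{x\in B:\ \Big|P(x)-\sum_{j=1}^n f_j(\ell_j(x))\Big|<\eps\Big\}.
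\end{equation}
If $P=\sum_j p_j\circ\ell_j$ for some polynomials $p_j$, then $P$ is
called \emph{degenerate}, and $E_\eps$ can be all of $B$. Otherwise $P$
is \emph{nondegenerate}. In that case, does $|E_\eps|$ tend to zero with
$\eps$, uniformly in the functions $f_j$? Is there even a bound
\begin{equation}\label{eq:power}
|E_\eps|\le C\eps^\delta\qquad\text{for all $\eps>0$ and all $f_1,\dots,f_n$?}
\end{equation}

These questions originate in the work of Christ, Li, Tao, and Thiele
\cite{cltt} on the oscillatory forms
$\int e^{i\lambda P}\prod_j(f_j\circ\ell_j)\,\eta\,dx$.
Power decay of these forms implies \eqref{eq:power}, and was established
there under additional hypotheses, for instance when every $d_j$ equals $d-1$.

Christ \cite{christ} answered the first question affirmatively for all
maps $\ell_j$ which have integer matrices in suitable coordinates. His
proof has two parts. The longer one, an induction on representations of
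$P$ by means of difference equations, shows that nondegeneracy can be
detected on a finite set $S$, called a witness. The other uses the
multidimensional Szemer\'edi theorem of Furstenberg and Katznelson
\cite{fk} to find a homothetic copy of $S$ in any large sublevel set.
That method cannot give \eqref{eq:power}, and the validity of
\eqref{eq:power} in this setting is left as a question in \cite{christ}.

We give a short proof of Christ's theorem, in which both parts are
replaced. The witness comes from a single smoothing formula, which
turns functions on $\Z^d$ into smooth functions on $\R^d$ while
preserving their invariance along the kernel of each $\ell_j$. The
Furstenberg--Katznelson theorem is replaced by finitely many applications
of the Cauchy--Schwarz and H\"older inequalities. As a result the proof
also yields \eqref{eq:power}. It occupies \S\ref{sec:prop} and
\S\ref{sec:witness}, and uses nothing deeper than Poisson summation.

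Several ingredients are borrowed. The division into two parts, the use of
lattice points as a witness, and the identity \eqref{eq:identity} are
from \cite{christ}. The smoothing kernel is a mollified box spline
\cite{boxsplines}, and its action on polynomials is computed as by Strang
and Fix \cite{strangfix}. The substitution \eqref{eq:gi} is the one
used to deduce the multidimensional Szemer\'edi theorem from hypergraph
removal \cite{solymosi,gowers}. The operators $\Delta_T^a$ are those of
the Hoeffding decomposition \cite{hoeffding}, with evaluation at a point
in place of expectation. The counting of boxes goes back to Erd\H os
\cite{erdos}, and was applied to sublevel sets by Carbery, Christ, and
Wright \cite{ccw}. Manners \cite{manners} earlier used iterated
Cauchy--Schwarz, in a different and more elaborate way, to obtain power
bounds in the related problem of true complexity.

\section{Results}

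Functions may take complex values unless they are said to be real.
The next two notions are those of \cite{christ}.

\begin{definition}
A \emph{finite witness} for $P$ consists of points $s_1,\dots,s_k\in\R^d$
and scalars $c_1,\dots,c_k$ such that
\begin{equation}\label{eq:kill}
\sum_{i=1}^k c_i f(\ell_j(s_i))=0
\quad\text{for every $j$ and every function $f$ on $\R^{d_j}$,}
\end{equation}
while $\sum_i c_iP(s_i)\ne0$.
\end{definition}

\begin{definition}
The family $\{\ell_j\}$ is \emph{rationally commensurate} if there are
bases of $\R^d$ and of the spaces $\R^{d_j}$ in which every $\ell_j$ has
an integer matrix.
\end{definition}

\begin{proposition}\label{prop:sublevel}
If $P$ has a finite witness, then \eqref{eq:power} holds for some
$\delta>0$ and $C<\infty$ depending only on $P$, $\{\ell_j\}$, and $B$.
\end{proposition}

\begin{theorem}\label{thm:witness}
If $\{\ell_j\}$ is rationally commensurate, then every nondegenerate
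polynomial has a finite witness.
\end{theorem}

The main theorem is the combination of these two statements.

\begin{theorem}\label{thm:main}
Let $\{\ell_j\}$ be rationally commensurate and let $P$ be nondegenerate.
For each bounded measurable $B\subset\R^d$ there are $\delta>0$ and
$C<\infty$ such that $|E_\eps|\le C\eps^\delta$ for all $\eps>0$ and all
measurable $f_1,\dots,f_n$.
\end{theorem}

Theorem~\ref{thm:witness} is Theorem~2.2 of \cite{christ}.
Proposition~\ref{prop:sublevel} and Theorem~\ref{thm:main} are
Proposition~2.1 and Theorem~2.3 of that paper, with $C\eps^\delta$ in
place of an unspecified function tending to zero. The two extensions
given there can be strengthened in the same way. In both of them
$\{\ell_j\}$ is rationally commensurate and all functions are real.

\begin{theorem}\label{thm:smooth}
Let $P$ be $C^\infty$ near $x_0$, and let one of its Taylor polynomials
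at $x_0$ be nondegenerate. Then \eqref{eq:power} holds when $B$ is a
sufficiently small ball centered at $x_0$.
\end{theorem}

Write $\|t\|$ for the distance from $t\in\R$ to $2\pi\Z$.

\begin{theorem}\label{thm:periodic}
Let $P$ be a nondegenerate polynomial. There are $\delta>0$ and
$C<\infty$ such that for all $|\lambda|\ge1$, all $\eps>0$, and all
measurable $f_j$,
\[
\Big|\Big\{x\in B:\ \Big\|\lambda P(x)-\sum_j f_j(\ell_j(x))\Big\|<\eps\Big\}\Big|
\le C\eps^\delta .
\]
\end{theorem}

\section{Proof of Proposition~\ref{prop:sublevel}}\label{sec:prop}

We use the familiar fact that a nonzero polynomial $p$ on $\R^m$ satisfies
\begin{equation}\label{eq:poly}
|\{x\in[-R,R]^m:|p(x)|\le\eps\}|\le C\eps^\delta
\end{equation}
for some $C,\delta>0$ depending on $p$ and $R$. To see this, let
$q(x')x_m^r$ be the leading term of $p$ in $x_m$; we may suppose that
$r\ge1$. Induction on $m$ disposes of the set where $|q|\le\eps^{1/2}$.
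For all other $x'$, the inequality $|p|\le\eps$ places $x_m$ within
$\eps^{1/(2r)}$ of one of the $r$ complex roots of $p(x',\cdot)$.

Fix $k\ge2$ and $R>0$, and put
\[
Q=[-R,R]^k,\qquad H=\{y\in\R^k: y_1+\dots+y_k=0\}.
\]
Any $k-1$ of the variables $y_i$ serve as coordinates on $H$, and all
these coordinate systems define the same Lebesgue measure. For
$T\subset\{1,\dots,k\}$ and $a\in\R^k$, write $y_T=(y_j)_{j\in T}$ and
\[
\Delta_j^aF(y)=F(y)-F(y_1,\dots,y_{j-1},a_j,y_{j+1},\dots,y_k),
\qquad \Delta_T^a=\prod_{j\in T}\Delta_j^a .
\]
Thus $\Delta_T^aF(y)$ is an alternating sum of the values of $F$ at the
$2^{|T|}$ points obtained from $y$ by changing some of the $y_j$, $j\in T$,
to $a_j$. Operators with different indices $j$ commute, and
$\Delta_T^b\Delta_T^a=\Delta_T^b$.

By a \emph{system} we mean a tuple $(g_1,\dots,g_k)$ of Borel functions on
$\R^k$ in which each $g_i$ is independent of $y_i$. Call $T$ \emph{active}
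for the system if $\Delta_T^ag_i(y)\ne0$ for some $i,a,y$. Subsets of
active sets are active, and $\{1,\dots,k\}$ is never active. If $T$ is a
maximal active set, then $\Delta_j^a\Delta_T^ag_i\equiv0$ for all
$j\notin T$ and all $a$, and therefore
\begin{equation}\label{eq:only}
\Delta_T^ag_i(y)\ \text{depends only on $y_T$ and $a_T$.}
\end{equation}

\begin{lemma}\label{lem:step}
Let $T$ be a maximal active set for a system $(g_i)$.
\begin{enumerate}
\item[(i)] For every $a$, the functions $g_i'=g_i-\Delta_T^ag_i$ form a
system with fewer active sets.
\item[(ii)] Suppose that $|g_i|\le\eps$ for all $i$ on a Borel set
$A\subset H\cap Q$. Then
\[
W=\{(y,a)\in A\times Q:\ |\Delta_T^ag_i(y)|\le2^k\eps\text{ for all }i\}
\]
satisfies $|W|\gtrsim|A|^M$, where $M=k2^k$ and the implied constant
depends only on $k$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\Delta_T^ag_i$ is zero if $i\in T$, and is independent
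of $y_i$ by \eqref{eq:only} if $i\notin T$. So $(g_i')$ is a system. An
inactive set $U$ is not contained in $T$, so $\Delta_U^b$ annihilates
functions of $y_T$, and $U$ remains inactive. The set $T$ becomes
inactive because $\Delta_T^b\Delta_T^a=\Delta_T^b$.

(ii) Only the indices $i\notin T$ matter. For such an $i$, let $[u,z]_i$
be the point $y\in H$ which has $y_T=u$ and whose coordinates outside
$T\cup\{i\}$ are given by $z$. (We give $\R^0$ measure $1$.) The quantity
$m(u)=|\{z:[u,z]_i\in A\}|$ does not depend on $i$, and $\int m=|A|$.
By H\"older's inequality the set
\[
\Omega=\big\{\big(u,(z_i)_{i\notin T}\big):\ [u,z_i]_i\in A
\text{ for all }i\notin T\big\}
\]
has measure $\int m^{k-|T|}\gtrsim|A|^k$. Here and below all
variables lie in $[-R,R]$.

Write $\mathbf z=(z_i)_{i\notin T}$. Let $\Omega^*$ be the set of triples
$(u,u',\mathbf z)$ such that $(u'',\mathbf z)\in\Omega$ whenever
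$u''_j\in\{u_j,u'_j\}$ for all $j\in T$. It is obtained from $\Omega$ by
duplicating the variables $u_j$ one at a time. Each duplication replaces
an integral $\iint F\,du_j\,dw$ of an indicator function by
$\int(\int F\,du_j)^2\,dw\gtrsim(\iint F\,du_j\,dw)^2$. Hence
\[
|\Omega^*|\gtrsim|\Omega|^{2^{|T|}}\gtrsim|A|^M .
\]

Let $(u,u',\mathbf z)\in\Omega^*$, and let $a\in Q$ satisfy $a_T=u'$.
Since $g_i$ is independent of $y_i$, the number $\Delta_T^ag_i([u,z_i]_i)$
is an alternating sum of the values of $g_i$ at the points
$[u'',z_i]_i$, all of which belong to $A$. Its modulus is therefore at most
$2^k\eps$. By \eqref{eq:only}, the same bound holds for $\Delta_T^ag_i(y)$
at every $y$ with $y_T=u$. Thus, for a fixed $i_0\notin T$, we have
$([u,z_{i_0}]_{i_0},a)\in W$. Integrating out the remaining $z_i$ gives
$|W|\gtrsim|\Omega^*|$.
\end{proof}

\begin{lemma}\label{lem:system}
Let $h$ be a nonzero polynomial on $\R^k$. There are $C,\delta>0$,
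depending only on $h$, $k$, and $R$, with the following property. If $(g_i)$ is a
system with $\sum_ig_i=h$ on all of $\R^k$, and if $|g_i|\le\eps$ for all
$i$ on a Borel set $A\subset H\cap Q$, then $|A|\le C\eps^\delta$.
\end{lemma}

\begin{proof}
We use induction on the number of active sets. This is at most $2^k$,
so the constants may be allowed to depend on it. The empty set is
active, since $h\ne0$. Choose a maximal active set $T$, and let $W$ be as
in Lemma~\ref{lem:step}. The polynomial
\[
p(y,a)=\Delta_T^ah(y)=\sum_i\Delta_T^ag_i(y)
\]
is determined by $h$ and $T$, involves only $y_T$ and $a_T$, and
satisfies $|p|\le k2^k\eps$ on $W$.

Suppose that $p\not\equiv0$, as is the case when $\emptyset$ is the only
active set. Since $T\ne\{1,\dots,k\}$, the variables $y_T$ form part of a
coordinate system on $H$. So $p$ is a nonzero polynomial on $H\times\R^k$,
and \eqref{eq:poly} gives $|A|^M\lesssim|W|\lesssim\eps^\delta$.

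Suppose that $p\equiv0$. By Fubini's theorem there is $a\in Q$ for which
$A'=\{y:(y,a)\in W\}$ has measure $\gtrsim|A|^M$. The system
$g_i'=g_i-\Delta_T^ag_i$ still has sum $h$, it has fewer active sets, and
$|g_i'|\le(2^k+1)\eps$ on $A'$. The induction hypothesis gives
$|A|^M\lesssim|A'|\lesssim\eps^\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sublevel}]
We may assume that $B$ is a ball. Changing the $f_j$ on null sets changes
$E_\eps$ by a null set, since the $\ell_j$ are surjective. So we may also
assume that the $f_j$ are Borel and everywhere finite. Put
$g=P-\sum_jf_j\circ\ell_j$.

Let $(s_i,c_i)_{i\le k}$ be a witness. After adjoining points with
coefficient zero, we may suppose that the differences $s_i-s_m$ span
$\R^d$. Applying \eqref{eq:kill} to the functions
$z\mapsto f_j(\ell_j(x)+tz)$ gives
\begin{equation}\label{eq:identity}
\sum_ic_i\,g(x+ts_i)=\sum_ic_iP(x+ts_i)
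\qquad\text{for all }(x,t)\in\R^d\times\R .
\end{equation}
For $y\in\R^k$ put $x(y)=-\sum_my_ms_m$ and $t(y)=\sum_my_m$. The map
$x(\cdot)$ sends $H$ onto $\R^d$, so $y\mapsto(x(y),t(y))$ sends $\R^k$
onto $\R^{d+1}$. The functions
\begin{equation}\label{eq:gi}
g_i(y)=c_i\,g\big(x(y)+t(y)s_i\big)=c_i\,g\Big(\sum_my_m(s_i-s_m)\Big)
\end{equation}
form a system. By \eqref{eq:identity} their sum is the polynomial
\[
h(y)=\sum_ic_iP\big(x(y)+t(y)s_i\big),
\]
which does not depend on the $f_j$, and which is nonzero at any $y$ with
$(x(y),t(y))=(0,1)$.

Let $A=\{y\in H\cap Q:x(y)\in E_\eps\}$. On $H$ we have $g_i(y)=c_i\,g(x(y))$,
so $|g_i|\le|c_i|\eps$ on $A$. Since $x(\cdot):H\to\R^d$ is linear and
surjective, $|A|\gtrsim|E_\eps|$ provided that $R$ is large enough in
terms of $B$ and the $s_i$. Lemma~\ref{lem:system} now gives \eqref{eq:power}.
\end{proof}

\section{Proof of Theorem~\ref{thm:witness}}\label{sec:witness}

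Choose coordinates in which each $K_j=\ker\ell_j$ is spanned by integer
vectors, and let $D=\deg P$. Let $v_1,\dots,v_N\in\Z^d$ be a list which
contains a spanning set for each $K_j$, as well as $D+1$ copies of each
coordinate vector. Fix $\varphi_0\in C_0^\infty(\R^d)$ with integral $1$, and
put
\[
\varphi(x)=\int_{[0,1]^N}\varphi_0\Big(x-\sum_m\tau_mv_m\Big)\,d\tau .
\]
Any function $F$ defined on $\Z^d$ gives rise to a smooth function
\[
F^\sharp(x)=\sum_{s\in\Z^d}F(s)\varphi(x-s)
\]
on $\R^d$, the sum being locally finite.

\begin{lemma}\label{lem:spline}
For every function $f$ on $\R^{d_j}$, the function $(f\circ\ell_j)^\sharp$
is invariant under translation by $K_j$. Moreover $P^\sharp=P*\varphi$.
\end{lemma}

\begin{proof}
Let $F=f\circ\ell_j$, and let $v=v_m$ belong to $K_j$. Integration in
$\tau_m$ shows that $v\cdot\nabla\varphi(x)=\psi(x)-\psi(x-v)$, where $\psi$
is defined like $\varphi$ but with $v_m$ omitted. Hence
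\[
v\cdot\nabla F^\sharp(x)=\sum_{s\in\Z^d}\big(F(s)-F(s-v)\big)\psi(x-s)=0 .
\]
Such vectors $v$ span $K_j$, so the first assertion follows.

Next,
\[
\widehat\varphi(\xi)=\widehat{\varphi_0}(\xi)\prod_m\int_0^1
e^{-2\pi i\tau v_m\cdot\xi}\,d\tau .
\]
At any $\xi\in\Z^d\setminus\{0\}$, at least $D+1$ of the factors vanish.
So all derivatives of $\widehat\varphi$ of order at most $D$ vanish there.
For fixed $x$, the Fourier transform of $u\mapsto P(u)\varphi(x-u)$ at $\xi$
is a linear combination of such derivatives at $-\xi$. In the Poisson
summation formula for this function, only the frequency $\xi=0$ therefore
contributes, and $P^\sharp(x)=\int P(u)\varphi(x-u)\,du$.
\end{proof}

\begin{proof}[Conclusion of the proof]
Let $S$ be the finite set of all $s\in\Z^d$ such that $\varphi(x-s)\ne0$
for some $|x|<1$. Suppose that $P$ has no witness with points in $S$.
Then every linear functional on $\mathbb C^S$ which annihilates all the
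functions $f\circ\ell_j$ also annihilates $P$. Hence
$P=\sum_jf_j\circ\ell_j$ on $S$ for some functions $f_j$, and by
Lemma~\ref{lem:spline}
\[
(P*\varphi)(x)=\sum_j(f_j\circ\ell_j)^\sharp(x)\qquad\text{for }|x|<1 .
\]
Take Taylor polynomials of degree $D$ at $0$. The left side is unchanged.
The $j$-th term on the right becomes a polynomial invariant under
translation by $K_j$, that is, a polynomial in $\ell_j$. Thus $P*\varphi$
belongs to the space $\mathcal V$ of all sums $\sum_jp_j\circ\ell_j$ with
$\deg p_j\le D$.

Convolution with $\varphi$ maps $\mathcal V$ into itself. It is injective on
polynomials, since it preserves their terms of highest degree. As
$\mathcal V$ has finite dimension, it maps $\mathcal V$ onto itself, and
so $P\in\mathcal V$. Thus $P$ is degenerate.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Two extensions}

For given points $s_i$, the conditions \eqref{eq:kill} say that the $c_i$
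sum to zero over each fiber of each $\ell_j$. Their solutions are spanned
by integer vectors, so a witness can always be chosen with $c_i\in\Z$.
We do so in this section. Note also that $\sum_ic_i=0$.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We may assume that $x_0=0$ and $P\in C_0^\infty(\R^d)$. Take a witness for
the nondegenerate Taylor polynomial $P_0$, and define $g_i$ and $h$ as in
\S\ref{sec:prop}. The nonzero polynomial $\sum_ic_iP_0(ts_i)$ is a Taylor
polynomial of $t\mapsto\sum_ic_iP(ts_i)$. Hence $\partial^\alpha h(0)\ne0$
for some $\alpha$, and $\alpha\ne0$ since $h(0)=0$. Let
$T_0=\{j:\alpha_j>0\}$. We take $R$ to be small, and then $B$ so small that
$|A|\gtrsim|E_\eps|$.

As long as some maximal active set $T$ strictly contains $T_0$, pass from
$(g_i)$ and $A$ to $(g_i')$ and $A'$ as in the proof of
Lemma~\ref{lem:system}. This replaces $h$ by $h-\Delta_T^ah$ with $a\in Q$,
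which multiplies its $C^{|\alpha|+1}(Q)$ norm by at most $2^k+1$. It changes
$\partial^\alpha h$ on $Q$ by $O(R)$, because $T$ contains an index $j$ with
$\alpha_j=0$, and $\Delta_j^a$ commutes with $\partial^\alpha$. There are at
most $2^k$ steps. So if $R$ is small in terms of the original $h$, the
final sum $\tilde h$ satisfies
$|\partial^\alpha\tilde h|\ge\frac12|\partial^\alpha h(0)|$ on $Q$.

Since $\partial_y^\alpha\Delta_{T_0}^a\tilde h=\partial^\alpha\tilde h$,
the set $T_0$ is now active, and it is maximal. By Lemma~\ref{lem:step},
$\Delta_{T_0}^a\tilde h(y)$ depends only on $y_{T_0}$ and $a_{T_0}$, and is $O(\eps)$
on a subset of $(H\cap Q)\times Q$ of measure $\gtrsim|E_\eps|^{M'}$ for a
fixed $M'$. It remains to apply, for each $a$, the following theorem of
\cite{ccw} in place of \eqref{eq:poly}. For $\alpha\ne0$ there are
$C,\delta>0$, depending only on $\alpha$ and $m$, such that
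$|\{u\in[0,1]^m:|F(u)|\le\eps\}|\le C\eps^\delta$ for every smooth real $F$
with $\partial^\alpha F\ge1$ on $[0,1]^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Repeat \S\ref{sec:prop} with $\lambda P$ in place of $P$, measuring the size
of values of functions by $\|\cdot\|$. This is permissible because only
integer combinations of these values are estimated. The sum of the system
is $\lambda h$, where $h$ is nonzero and $h(0)=0$. Since $h$ is not constant,
$\emptyset$ is never a maximal active set. The nonzero polynomial $p$ at
which the induction ends thus vanishes when $y_T=a_T$, and is not constant.

So it suffices to show that a nonconstant real polynomial $p$ satisfies
$|\{\|\lambda p\|\le\eps\}|\lesssim\eps^\delta$ in a fixed cube, uniformly for
$|\lambda|\ge1$ and $\eps\le1$. Choose a partial derivative
$\partial p\not\equiv0$, and use \eqref{eq:poly} to discard the set where
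$|\partial p|\le\eps^{1/2}$. A line in the corresponding direction meets the
rest of the cube in $O(1)$ intervals, on each of which $p$ is monotone. On
each of these, $\lambda p$ meets $O(|\lambda|)$ of the intervals
$[2\pi m-\eps,2\pi m+\eps]$, and each preimage has length at most
$2\eps^{1/2}/|\lambda|$. The total length is $O(\eps^{1/2})$.
\end{proof}

\section{Discussion}

\noindent{\bf Why no density theorem is needed.}
In \cite{christ}, the identity \eqref{eq:identity} is used at a pair $(x,t)$,
with $t$ not too small, for which all the points $x+ts_i$ lie in $E_\eps$.
Producing such a pair is a problem of Szemer\'edi type, in which power
bounds fail in general \cite{behrend}. But the identity holds at every
$(x,t)$, whether or not these points lie in $E_\eps$.
Lemma~\ref{lem:system} takes advantage of this: the sum of the system is
prescribed everywhere, while smallness is assumed only on a subset of the
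hyperplane $t=0$.

\medskip
\noindent{\bf Commensurability.}
This hypothesis enters only through Theorem~\ref{thm:witness}, from which it
cannot be removed. In \cite{ridge} a nondegenerate quadratic polynomial on
$\R^3$ is written as a sum of discontinuous functions of seven linear forms,
and such a polynomial has no finite witness. For positive results on such
representations when $d_j=1$ and the forms are rational, see \cite{aliev}.

The 2003 preprint version of \cite{cltt} asserts \eqref{eq:power} with no
hypothesis of commensurability. The argument there relies on a finite
witness, obtained by substituting differences for derivatives in an operator
of order $D$. That substitution need not preserve the annihilation of
$p\circ\ell_j$ when $\deg p>D$, and the later paper \cite{christ} treats the
question as open. No use is made of that assertion here. We make no claim
about the incommensurate case beyond Proposition~\ref{prop:sublevel}, nor
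about decay of the oscillatory integrals themselves.

\end{document}
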